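\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{An elementary proof of the polynomial propagation of moments
for the Vlasov--Poisson system with a point charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Desvillettes, Miot and Saffirio on
global existence and polynomial growth of the energy moments for the
three-dimensional Vlasov--Poisson system with a repulsive point charge. The a
priori estimate follows from the conservation laws and from one calculus
inequality for curves in $\R^3$. It bounds the energy of each individual
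particle, and it requires no restriction on the mass of the plasma.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the main theorem of \cite{DMS} by
elementary means. The theorem concerns a plasma with density $f(t,x,v)\ge0$ on
$\R_+\times\R^3\times\R^3$, interacting with a point charge of the same sign
whose position and velocity are $\xi(t)$ and $\eta(t)$. With $K(z)=z/|z|^3$,
the plasma obeys
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+(E+F)\cdot\nabla_vf=0,\\[2pt]
E=K*\rho,\qquad \rho=\int_{\R^3}f\,dv,\qquad F(t,x)=K(x-\xi(t)),
\end{cases}
\end{equation}
the charge obeys
\begin{equation}\label{charge}
\dot\xi(t)=\eta(t),\qquad \dot\eta(t)=E(t,\xi(t)),
\end{equation}
and the initial conditions are
\begin{equation}\label{init}
f(0)=f_0,\qquad (\xi(0),\eta(0))=(\xi_0,\eta_0).
\end{equation}
As in \cite{DMS}, a weak solution is a pair $(f,\xi)$ which satisfies
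\eqref{VP} in the sense of distributions and \eqref{charge} in the classical
sense. Orders of moments are nonnegative throughout.

\begin{theorem}\label{thm:main}
Let $f_0\in L^1\cap L^\infty(\R^6)$ be nonnegative and let
$(\xi_0,\eta_0)\in\R^6$. Assume that, for some $m_0>6$ and all $m<m_0$,
\begin{equation}\label{hyp}
\iint\Big(|v|^2+\frac1{|x-\xi_0|}\Big)^{m/2}f_0(x,v)\,dx\,dv<\infty.
\end{equation}
Then \eqref{VP}--\eqref{init} has a global weak solution $(f,\xi)$ such that
$$f\in C(\R_+,L^p(\R^6))\cap L^\infty(\R_+,L^\infty(\R^6))
\qquad\text{for all }1\le p<\infty,$$
$E$ is continuous and bounded on $[0,T]\times\R^3$ for all $T>0$, and
$\xi\in C^2(\R_+)$. For all $t\ge0$ and all $m<m_0$,
\begin{equation}\label{concl}
\iint\Big(|v|^2+\frac1{|x-\xi(t)|}\Big)^{m/2}f(t,x,v)\,dx\,dv
\le C_m(1+t)^{7m}.
\end{equation}
The constant $C_m$ can be computed from $m$, $\|f_0\|_{L^1}$,
$\|f_0\|_{L^\infty}$, $|\eta_0|$ and the integrals \eqref{hyp} of orders $3$
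and $m$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{DMS}, in which the mass is assumed to be
less than some $\lambda\le1$ and the moments are bounded for
$m<\min(m_0,7)$. The exponent of $1+t$ given there is of order $500$ for
$m=6$, and it tends to infinity as $m\to7$.
\end{remark}

Without a point charge, the global theory in three dimensions goes back to
Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sch}, who estimated the field along
characteristics, and to Lions and Perthame \cite{LP}, who propagated velocity
moments by means of a Duhamel formula. Pallard \cite{Pal} used characteristics
to propagate all moments of order greater than $2$. Recently Wang \cite{Wa1}
and Wu \cite{Wu} derived moment bounds from Serre's compensated integrability
\cite{Se}.

The model with a point charge was solved by Caprino and Marchioro \cite{CM} in
two dimensions, and by Marchioro, Miot and Pulvirenti \cite{MMP} in three, for
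plasmas initially separated from the charge. Desvillettes, Miot and Saffirio
\cite{DMS} removed the separation by extending the method of \cite{LP}. Wu and
Zhang \cite{WZ} then removed the restrictions on the mass and on $m$; see the
account in \cite[Section 1.2]{Wa2}. Wang \cite{Wa2} constructed weak solutions
from a single moment of any order $m>2$, and obtained the growth
$(1+t)^{m-2}$, which is better than \eqref{concl}. The proof in \cite{Wa2}
uses a space-time $L^2$ bound on $\rho$ that comes from Brenier's theorem, an
adapted partition of the time axis, a tail estimate for the moments of order
at most $4$, and a decomposition into dyadic energy layers for the higher
ones. Thus our contribution is the proof of Theorem \ref{thm:main}, and not
its statement.

\medskip

We attach to each particle its initial speed plus the total variation of its
velocity on $[0,T]$, and call this number $S$. It is useful for two reasons.
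First, its mean over the plasma is $O(1+T)$, even though it takes into account
all the deflections by the charge. Second, two particles with a large relative
velocity can stay close for a long time only if one of them has a large $S$.
Together these facts show that if the field $E$ gives the particles an impulse
at most $P$, up to a term depending on their initial energy, then it gives
them an impulse at most $C(1+T)P^{6/7}$. This bounds $P$.

The argument works on the whole of $[0,T]$ and gives all the moments at once.
It needs no Duhamel formula, no derivative of the flow, no partition of time,
and no compensated integrability or optimal transport. It applies directly to
a regularized Coulomb kernel, so the classical solutions of \cite{MMP}, from
which \cite{DMS} starts, are not needed either. Apart from textbook analysis,
the only result we quote is the commutator lemma of DiPerna and Lions
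\cite{DL}. It serves only to upgrade the continuity of $f$ in time from weak
to strong.

Several ingredients are borrowed. The energy of a particle relative to the
charge comes from \cite{CM,MMP}, and the virial bound on the force of the
charge along a trajectory is used in \cite{DMS}. Sorting particles by velocity
and relative velocity is the idea of \cite{Pf,Sch}, carried over to moments in
\cite{Pal}. Lemma \ref{lem:curve} is a Morawetz-type inequality, akin to the
moment lemma of \cite{LP2}. Its closest precedent for pairs of characteristics
is the ``passage lemma'' of Wang \cite[Section 2.2]{Wa3}, which has a
logarithmic multiplier and is used there, together with optimal transport, for
the system without a charge. The symmetrization in Lemma \ref{lem:charge} is
that of the interaction Morawetz estimates \cite{CKSTT,GV}, and the favorable
sign of the plasma--charge interaction against convex functions is also used
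in \cite{Wa2}. What we add is the use of $S$ as a weight in Proposition
\ref{prop:field}, and the resulting closure in Proposition \ref{prop:main}.

\medskip

Section \ref{sec:proof} contains the proof. Subsection \ref{sub:curve} gives
the inequality for curves, and Subsection \ref{sub:first} introduces the
regularized system and its first estimates. The field along a trajectory is
estimated in Subsection \ref{sub:field}, the moments are bounded in Subsection
\ref{sub:moments}, and the regularization is removed in Subsection
\ref{sub:limit}. The Appendix deals with strong continuity in time.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\textbf{Notation.} We write $\mathcal M_0=\|f_0\|_{L^1}$. The letter $C$
denotes constants that depend only on $\mathcal M_0$, $\|f_0\|_{L^\infty}$,
$|\eta_0|$ and the integral \eqref{hyp} of order $3$. They never depend on the
time $T$, on the regularization parameter $\e$, or on the particle under
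consideration. A subscript, as in $C_m$ or $C_T$, allows a further dependence
on that parameter and on the moments \eqref{hyp}. We set $n(z)=z/|z|$ for
$z\ne0$, and $n(0)=0$.

\subsection{An inequality for curves}\label{sub:curve}

\begin{lemma}\label{lem:curve}
Let $z\in C^2([0,T],\R^3)$. Then
\begin{equation}\label{virial}
\int_0^Tn(z)\cdot\ddot z\,dt\le|\dot z(0)|+|\dot z(T)|,
\end{equation}
and, for all $r>0$,
\begin{equation}\label{passage}
\int_0^T|\dot z|^2\,\one_{\{|z|\le r\}}\,dt
\le6r\Big(|\dot z(0)|+\int_0^T|\ddot z|\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=(r^2+|z|^2)^{1/2}$. Then $|\dot\phi|\le|\dot z|$ and
$$\ddot\phi=\frac{z\cdot\ddot z}{\phi}
+\frac{\phi^2|\dot z|^2-(z\cdot\dot z)^2}{\phi^3}
\ge\frac{z\cdot\ddot z}{\phi}+\frac{r^2|\dot z|^2}{\phi^3}.$$
Since $r^2/\phi^3\ge1/(3r)$ when $|z|\le r$, integration gives
$$\int_0^T\frac{z\cdot\ddot z}{\phi}\,dt
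+\frac1{3r}\int_0^T|\dot z|^2\,\one_{\{|z|\le r\}}\,dt
\le|\dot z(0)|+|\dot z(T)|.$$
For \eqref{virial}, drop the second integral and let $r\to0$. For
\eqref{passage}, use $|z|\le\phi$ and
$|\dot z(T)|\le|\dot z(0)|+\int_0^T|\ddot z|\,dt$.
\end{proof}

\subsection{The regularized system and first estimates}\label{sub:first}

For $\e>0$ let
$$U_\e(z)=\frac1{(\e^2+|z|^2)^{1/2}},\qquad
K_\e(z)=-\nabla U_\e(z)=\frac z{(\e^2+|z|^2)^{3/2}},$$
so that $U_\e(z)\le|z|^{-1}$ and $|K_\e(z)|\le|z|^{-2}$. We label a plasma
particle by its initial state $a=(x,v)\in\R^6$, and we give the charge an extra
label $*$, with initial state $(\xi_0,\eta_0)$. On the set
$\Omega=\R^6\cup\{*\}$ of labels we consider the finite measures
$$d\nu=f_0(x,v)\,dx\,dv,\qquad \mu=\nu+\delta_*.$$
The regularized system is Newton's law
\begin{equation}\label{newton}
\dot X_a=V_a,\qquad
\dot V_a=\int_\Omega K_\e(X_a-X_b)\,d\mu(b),\qquad a\in\Omega.
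\end{equation}
Since $K_\e$ is bounded and Lipschitz, Picard iteration gives a unique global
solution. (The iteration is applied to $X_a(t)-X_a(0)-tV_a(0)$, in the space of
bounded continuous functions on $[0,T]\times\Omega$.) Set
$(\xi,\eta)=(X_*,V_*)$ and
$$E(t,x)=\int K_\e(x-X_b(t))\,d\nu(b),\qquad F(t,x)=K_\e(x-\xi(t)).$$
Then $\dot V_a=(E+F)(t,X_a)$, and $\dot\eta=E(t,\xi)$ because $K_\e(0)=0$. The
map $\Phi_t:a\mapsto(X_a(t),V_a(t))$ on $\R^6$ is the flow of a Lipschitz,
divergence-free vector field, so it preserves Lebesgue measure. The image of
$\nu$ under $\Phi_t$ therefore has the density $f(t)=f_0\circ\Phi_t^{-1}$,
which has mass $\mathcal M_0$ and is bounded by $\|f_0\|_{L^\infty}$. The pair
$(f,\xi)$ is a weak solution of \eqref{VP}--\eqref{init} with $K_\e$ in place
of $K$. Until Subsection \ref{sub:limit} we work with this solution and omit
the index $\e$.

For $k>0$, optimizing in $R$ the bound
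$\rho\le CR^3+R^{-k}\int|v|^kf\,dv$ gives the usual inequality
\begin{equation}\label{interp}
\int\rho(t,x)^{\frac{k+3}3}\,dx\le C_k\iint|v|^kf(t,x,v)\,dx\,dv.
\end{equation}

\begin{lemma}\label{lem:energy}
For all $t\ge0$,
$$\int_\Omega|V_a(t)|^2\,d\mu(a)\le C,\qquad
\int|E(t,X_a(t))|\,d\nu(a)\le C.$$
In particular $|\eta(t)|\le C$.
\end{lemma}

\begin{proof}
Consider the energy
$$\frac12\int_\Omega|V_a|^2\,d\mu(a)
+\frac12\iint_{(a,b)\ne(*,*)}U_\e(X_a-X_b)\,d\mu(a)\,d\mu(b).$$
It is constant, by \eqref{newton} and the oddness of $K_\e$. For $j=1,2$ the
function $|z|^{-j}$ belongs to $L^{5/4}(B(0,1))$. Hence Young's convolution
inequality gives
\begin{equation}\label{young}
\iint\frac{\rho(t,x)\rho(t,y)}{|x-y|^j}\,dx\,dy
\le\mathcal M_0^2+C\|\rho(t)\|_{L^{5/3}}^2.
\end{equation}
By \eqref{hyp}, \eqref{interp} with $k=2$, and \eqref{young} with $j=1$, the
initial energy is at most $C$. This proves the first bound, and then
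$\|\rho(t)\|_{L^{5/3}}\le C$ for all $t$. The second bound follows from
\eqref{young} with $j=2$.
\end{proof}

From now on we fix $T\ge0$ and set $\tau=1+T$. We abbreviate
$K_{ab}=K_\e(X_a-X_b)$ and $n_{ab}=n(X_a-X_b)$.

\begin{lemma}\label{lem:charge}
We have $\displaystyle\int_0^T|E(t,\xi(t))|\,dt\le C$.
\end{lemma}

\begin{proof}
Apply \eqref{virial} to $z=X_a-X_b$ and integrate against $d\mu(a)\,d\mu(b)$.
By Lemma \ref{lem:energy},
$$\int_0^TJ(t)\,dt\le C,\qquad\text{where}\quad
J=\iint n_{ab}\cdot(\dot V_a-\dot V_b)\,d\mu(a)\,d\mu(b).$$
Exchanging first $a$ with $b$, and then $a$ with $c$, we find
$$J=2\iiint n_{ab}\cdot K_{ac}\,d\mu^{\otimes3}
=\iiint(n_{ab}-n_{cb})\cdot K_{ac}\,d\mu^{\otimes3}.$$
The last integrand is nonnegative. Indeed, $(n(y)-n(y'))\cdot(y-y')\ge0$ for
all $y,y'\in\R^3$, and $K_{ac}$ is a positive multiple of
$(X_a-X_b)-(X_c-X_b)$. Keeping only the part where $b=c=*$, we obtain
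$$J\ge\int n_{a*}\cdot K_{a*}\,d\nu(a)=\int|K_{a*}|\,d\nu(a)\ge|E(t,\xi)|.
\qedhere$$
\end{proof}

In what follows $a=(x,v)$ and $b$ are plasma labels, and we discard the null
set $\{x=\xi_0\}$. We define
$$p_a=\Big(1+|v|^2+\frac1{|x-\xi_0|}\Big)^{1/2},\qquad
D_a=\int_0^T|E(t,X_a)|\,dt,\qquad
S_a=|v|+\int_0^T|\dot V_a|\,dt.$$
Note that $|V_a(t)|\le S_a$ on $[0,T]$, and that
$\int p_a^m\,d\nu(a)<\infty$ for $m<m_0$.

\begin{lemma}\label{lem:traj}
For every $a$ and every $t\in[0,T]$,
\begin{equation}\label{traj}
\big(|V_a(t)|^2+U_\e(X_a(t)-\xi(t))\big)^{1/2}+S_a\le C(p_a+D_a).
\end{equation}
Moreover,
\begin{equation}\label{mean}
\int S_a\,d\nu(a)\le C\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=X_a-\xi$, so that $\ddot z=K_\e(z)+E(t,X_a)-E(t,\xi)$, and let
$h=1+|\dot z|^2+2U_\e(z)$. Then
$$\dot h=2\dot z\cdot\big(E(t,X_a)-E(t,\xi)\big),\qquad\text{so}\qquad
\frac d{dt}\sqrt h\le|E(t,X_a)|+|E(t,\xi)|.$$
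Since $\sqrt{h(0)}\le Cp_a$ and $p_a\ge1$, Lemma \ref{lem:charge} gives
$\sqrt h\le C(p_a+D_a)$ on $[0,T]$. As $|\eta|\le C$, this bounds the first
term in \eqref{traj}. Next, $n(z)\cdot K_\e(z)=|K_\e(z)|$, so \eqref{virial}
yields
$$\int_0^T|K_\e(z)|\,dt\le2\sup_{[0,T]}\sqrt h+D_a+\int_0^T|E(t,\xi)|\,dt
\le C(p_a+D_a).$$
Since $S_a\le|v|+D_a+\int_0^T|K_\e(z)|\,dt$, we obtain \eqref{traj}. Finally
$\int D_a\,d\nu(a)\le CT$ by Lemma \ref{lem:energy}, which gives \eqref{mean}.
\end{proof}

\subsection{The field along a trajectory}\label{sub:field}

\begin{proposition}\label{prop:field}
Let $a$ be a plasma label and let $L\ge1$ satisfy
\begin{equation}\label{condL}
\int S_b^2\,(S_a+S_b)\,d\nu(b)\le\tau L^7.
\end{equation}
Then $D_a\le C\tau L^3$.
\end{proposition}

\begin{proof}
For $0<r\le1$, let
$$N(t,r)=\nu\{b:\ |X_b(t)-X_a(t)|\le r\}$$
be the mass within distance $r$ of the particle $a$. Let $R>0$. Among the
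particles counted in $N(t,r)$, those with $|V_b(t)|\le R$ or
$|V_b(t)-V_a(t)|\le R$ occupy at time $t$ a region of phase space of volume at
most $Cr^3R^3$. Since $f(t)$ is bounded, their mass is at most $Cr^3R^3$. All
the others satisfy $R^4\le S_b^2\,|V_b(t)-V_a(t)|^2$. Therefore
$$N(t,r)\le Cr^3R^3
+R^{-4}\int S_b^2\,|V_b-V_a|^2\,\one_{\{|X_b-X_a|\le r\}}\,d\nu(b).$$
We integrate in time. The weight $S_b^2$ does not depend on $t$, so we may
apply \eqref{passage} to $z=X_b-X_a$ for each $b$, and its right-hand side is
at most $6r(S_a+S_b)$. With \eqref{condL} and the choice $R=Lr^{-2/7}$, this
gives
$$\int_0^TN(t,r)\,dt\le C\tau r^3R^3+6rR^{-4}\tau L^7\le C\tau L^3r^{15/7}.$$
Now $|K_\e(z)|\le|z|^{-2}\le1+2\int_0^1\one_{\{|z|\le r\}}\,r^{-3}\,dr$. Hence
$$D_a\le\mathcal M_0T+2\int_0^1\int_0^TN(t,r)\,dt\,\frac{dr}{r^3}
\le\mathcal M_0T+C\tau L^3\int_0^1r^{-6/7}\,dr\le C\tau L^3.\qedhere$$
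\end{proof}

\subsection{Bounds on the trajectories and on the moments}\label{sub:moments}

\begin{proposition}\label{prop:main}
For every plasma label $a$ and every $t\ge0$,
\begin{equation}\label{pointwise}
\big(|V_a(t)|^2+U_\e(X_a(t)-\xi(t))\big)^{1/2}\le C\big(p_a+(1+t)^7\big).
\end{equation}
Consequently, for all $m<m_0$,
\begin{equation}\label{moments}
\iint\big(|v|^2+U_\e(x-\xi(t))\big)^{m/2}f(t,x,v)\,dx\,dv\le C_m(1+t)^{7m}.
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the least number $\ge1$ such that $D_a\le p_a+P$ for all $a$. It
is finite because $K_\e$ is bounded. By \eqref{traj}, $S_b\le C(p_b+P)$.
Distinguishing the cases $p_b\le P$ and $p_b>P$, we get
$S_b^k\le C(P^{k-1}S_b+p_b^k)$ for $k=2,3$. By \eqref{mean}, it follows that
$$\int S_b^2\,d\nu(b)\le C\tau P,\qquad \int S_b^3\,d\nu(b)\le C\tau P^2.$$
Thus \eqref{condL} holds with $L^7=C(p_a+P)^2$. Proposition \ref{prop:field}
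and Young's inequality give
$$D_a\le C\tau\,(p_a+P)^{6/7}\le\tfrac12(p_a+P)+C\tau^7$$
for all $a$. By the minimality of $P$ we have
$P\le\max(1,\frac12P+C\tau^7)$, and so $P\le C\tau^7$. Inserting this in
\eqref{traj} and taking $T=t$ proves \eqref{pointwise}. To obtain
\eqref{moments}, raise \eqref{pointwise} to the power $m$ and integrate
against $\nu$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sub:limit}

We restore the index $\e$ and let $\e\to0$. Fix $k\in(6,m_0)$ and let
$q=(k+3)/3$. Then $q>3$, and the conjugate exponent $q'$ is less than $3/2$. By
\eqref{interp}, \eqref{moments} and H\"older's inequality, for $t\le T$,
\begin{equation}\label{bounds}
\|\rho_\e(t)\|_{L^q}\le C_T,\qquad
\|E_\e(t)\|_{L^\infty}\le\mathcal M_0+C_k\|\rho_\e(t)\|_{L^q}\le C_T.
\end{equation}

\medskip\noindent\textbf{Step 1: compactness.}
For $\varphi\in C_c^\infty(\R^6)$,
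\begin{equation}\label{weak}
\iint\varphi\,\big(f_\e(t)-f_0\big)\,dx\,dv
=\int_0^t\!\iint f_\e\,\big(v\cdot\nabla_x\varphi
+(E_\e+F_\e)\cdot\nabla_v\varphi\big)\,dx\,dv\,ds.
\end{equation}
The fields $F_\e(s)$ are bounded in $L^1_{\rm loc}$, uniformly in $\e$ and $s$.
Hence the functions $t\mapsto\iint\varphi f_\e(t)$ are Lipschitz on $[0,T]$,
uniformly in $\e$. By \eqref{bounds}, so are $\xi_\e$ and $\eta_\e$. Moreover,
\eqref{pointwise} gives $|X_a(t)|+|V_a(t)|\le|x|+C_Tp_a$, so the family
$\{f_\e(t):\e>0,\ t\le T\}$ is tight. It is also bounded in
$L^1\cap L^\infty$. Ascoli's theorem and a diagonal extraction yield a sequence
$\e\to0$ along which $(\xi_\e,\eta_\e)\to(\xi,\eta)$ locally uniformly, and
$$f_\e(t)\rightharpoonup f(t)\quad\text{weakly in $L^1$ and weakly-$*$ in
$L^\infty$, for every }t\ge0.$$
The limit satisfies $0\le f\le\|f_0\|_{L^\infty}$, and the family
$\{f(t):t\le T\}$ is tight. Also $\rho_\e(t)\rightharpoonup\rho(t)$ weakly in
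$L^1$, so the bounds \eqref{bounds} hold for $\rho$ and $E=K*\rho$.

\medskip\noindent\textbf{Step 2: the equations.}
The function $K_1-K$ is $O(|z|^{-2})$ at the origin and $O(|z|^{-4})$ at
infinity, so it belongs to $L^{q'}$. By scaling,
$\|K_\delta-K\|_{L^{q'}}=\delta^\theta\|K_1-K\|_{L^{q'}}$ with
$\theta=1-3/q>0$. Therefore, on $[0,T]\times\R^3$,
$$|E_\e-K_\delta*\rho_\e|+|E-K_\delta*\rho|\le C_T(\e^\theta+\delta^\theta).$$
For fixed $\delta$, the functions
$K_\delta*\rho_\e=\int K_\delta(x-X_b(t))\,d\nu(b)$ converge pointwise to
$K_\delta*\rho$. By Lemma \ref{lem:energy} they are Lipschitz in $(t,x)$,
uniformly in $\e$, so the convergence is locally uniform. Letting $\e\to0$ and
then $\delta\to0$, we see that $E_\e\to E$ locally uniformly on
$\R_+\times\R^3$. In particular $E$ is continuous. Passing to the limit in the
integral form of $\dot\xi_\e=\eta_\e$, $\dot\eta_\e=E_\e(t,\xi_\e)$ shows that
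$\xi\in C^2(\R_+)$ and that \eqref{charge} holds.

For each $s$ we also have $F_\e(s)\to F(s)$ in $L^1_{\rm loc}$. By dominated
convergence in $s$, the identity \eqref{weak} passes to the limit. Thus $f$ is
weakly-$*$ continuous in time, and $(f,\xi)$ is a weak solution of
\eqref{VP}--\eqref{init}.

\medskip\noindent\textbf{Step 3: the moments.}
Fix $t\ge0$ and $\delta,A>0$, and let
$w_\e=\min\{A,(|v|^2+U_\delta(x-\xi_\e(t)))^{m/2}\}$. For $\e\le\delta$ we have
$U_\delta\le U_\e$, so $\iint w_\e f_\e(t)\le C_m(1+t)^{7m}$ by
\eqref{moments}. The functions $w_\e$ converge uniformly to the bounded
function $w$ obtained by replacing $\xi_\e$ with $\xi$. Hence
$\iint wf(t)\le C_m(1+t)^{7m}$. Letting $A\to\infty$ and $\delta\to0$, we
obtain \eqref{concl} by monotone convergence.

\medskip
The remaining assertion, $f\in C(\R_+,L^p)$ for $1\le p<\infty$, is proved in
the Appendix. This completes the proof of Theorem \ref{thm:main}.\qed

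\section{Appendix: strong continuity in time}

The argument is the standard one for transport equations, localized away from
the charge. We use the following case of \cite[Lemma II.1]{DL}.

\begin{lemma}[DiPerna--Lions]\label{lem:DL}
Let $B\in L^1(0,T;W^{1,1}_{\rm loc}(\R^d))$ be a divergence-free vector field
and let $g\in L^\infty((0,T)\times\R^d)$. Let $\omega_j(y)=j^d\omega(jy)$,
where $\omega\in C_c^\infty(\R^d)$ is nonnegative with integral $1$. Then, as
$j\to\infty$,
$$B\cdot\nabla(g*\omega_j)-\big(\operatorname{div}(Bg)\big)*\omega_j\to0
\quad\text{in }L^1(0,T;L^1_{\rm loc}(\R^d)).$$
\end{lemma}

Let $f$ be the solution built in Subsection \ref{sub:limit}. Take
$\chi\in C_c^\infty((\R^3\setminus\{0\})\times\R^3)$ with $0\le\chi\le1$, and
set $\psi(t,x,v)=\chi(x-\xi(t),v)$ and $g=\psi f$. Choose
$\tilde K\in C_c^\infty(\R^3,\R^3)$ such that $\tilde K(y)=K(y)$ for $(y,v)$ in
a neighborhood of the support of $\chi$, and let
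$$B(t,x,v)=\big(v,\ E(t,x)+\tilde K(x-\xi(t))\big).$$
This field is divergence-free and locally bounded. Since
$\rho\in L^\infty(0,T;L^2)$, Plancherel's theorem gives
$\nabla_xE\in L^\infty(0,T;L^2)$, so Lemma \ref{lem:DL} applies with $d=6$. By
\eqref{VP},
$$\partial_tg+\operatorname{div}(Bg)=\sigma,\qquad
\sigma=f\,(\partial_t\psi+B\cdot\nabla\psi),$$
and $\sigma$ is bounded with compact support in $[0,T]\times\R^6$.

As $g$ is weakly-$*$ continuous in time, the functions $g_j=g*\omega_j$ are
Lipschitz on $[0,T]\times\R^6$. They are supported in a fixed compact set. By
Lemma \ref{lem:DL}, the functions $\sigma_j=\partial_tg_j+B\cdot\nabla g_j$
converge to $\sigma$ in $L^1((0,T)\times\R^6)$. Multiplying the equation for
$g_j-g_l$ by its sign and integrating, we get
$$\sup_{t\le T}\|g_j(t)-g_l(t)\|_{L^1}
\le\|g_j(0)-g_l(0)\|_{L^1}+\|\sigma_j-\sigma_l\|_{L^1((0,T)\times\R^6)}.$$
So $(g_j)$ is a Cauchy sequence in $C([0,T],L^1)$. Since $g_j(t)\to g(t)$ in
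$L^1$ for every $t$, we conclude that $\psi f\in C([0,T],L^1)$.

Finally, the family $\{f(t):t\le T\}$ is tight and bounded in $L^\infty$. We can
therefore make $\sup_{t\le T}\|(1-\psi(t))f(t)\|_{L^1}$ as small as we wish by
the choice of $\chi$. Hence $f\in C([0,T],L^1)$, and interpolation with the
$L^\infty$ bound gives $f\in C([0,T],L^p)$ for all $1\le p<\infty$.

\end{document}
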